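\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\wh}{\widehat}
\newcommand{\ti}{\tilde}
\newcommand{\e}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\si}{\sigma}
\newcommand{\Id}{{\bf 1}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Av}{\mathbb A}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\J}{\mathcal J}
\newcommand{\ls}{\lesssim}

\begin{document}

\title{Sharp Uniform Estimates for Modulated Paraproducts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact order of growth, in both modulation parameters, of the uniform $L^{p_1}\times L^{p_2}\to L^r$ bounds for the paraproducts introduced by X.~Li. The result holds for all $1<p_1,p_2<\infty$.
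\end{abstract}
\maketitle

\section{Introduction}

The decomposition of a bilinear Hilbert transform along a polynomial curve produces paraproducts whose two frequency windows are dilated at different rates and are modulated. Li \cite{Li} isolated these operators. They depend on
\begin{itemize}
\item the \emph{rates} of dilation $L_1,L_2$,
\item the \emph{offsets} $M_1,M_2$ of the two windows,
\item the \emph{modulations} $n_1,n_2$, or a common modulation $2^m$.
\end{itemize}
He proved estimates that are uniform in the offsets, with a factor $(1+|n_1|)^{10}(1+|n_2|)^{10}$ and a constant depending on the rates. When both windows avoid the origin and are widely separated, he reduced the loss to $2^{\e m}$. He asked whether the separation, or the loss, could be removed.

Without modulation, and for $L_1=L_2$, uniform estimates are due to Muscalu, Tao and Thiele \cite{MTT} for $r>1$, and to Bernicot \cite{Be} on Hardy spaces. Guo, Li and Zhan \cite{GLZ} recently obtained multilinear analogues of Li's theorems, again with a loss of the form $2^{\e m}$.

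Logarithmic dependence on a modulation is familiar from the shifted square function of Muscalu \cite{Mu}. Its sharp bound was found by Dosidis, Park and Slav\'ikov\'a \cite{DPS}, and Park \cite{Pa} proved the sharp vector-valued inequalities. For sums of isotropic dilates of one symbol supported in a fixed annulus, the optimal power of the logarithm is known when $r\ge1$; see \cite{DPS} for the bilinear case and Haar \cite{Ha} for the multilinear case. These multiplier theorems correspond to equal rates and fixed offsets.

In this paper we determine the best uniform bound for Li's paraproducts up to a constant factor, for all modulations, all rates, and all $1<p_1,p_2<\infty$. It is in general smaller than what one gets from a shifted square function on each factor, and larger than the bound for fixed offsets. In particular, Li's separation hypothesis can be removed, but a bound independent of $m$ then holds exactly in the local $L^2$ range.

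\section{Main Results}

Let $\Phi_1,\Phi_2$ be Schwartz functions on $\mathbb R$. We assume that $\wh\Phi_1$ is supported in $[1/2,2]$ with $\wh\Phi_1(1)\ne0$, and that $\wh\Phi_2$ is supported in $[-1,1]$ with $\wh\Phi_2(0)=1$. Put $\Phi_{\ell,k}(x)=2^k\Phi_\ell(2^kx)$. For positive integers $L_1,L_2$ and integers $M_1,M_2,n_1,n_2$, let
$$
a_j=L_1j+M_1,\quad b_j=L_2j+M_2,\quad s_j=n_12^{-a_j},\quad t_j=n_22^{-b_j}.
$$
The first paraproduct of \cite{Li} is
\begin{equation}\label{Pi}
\Pi(f,g)(x)=\sum_{j\in\Z}(f*\Phi_{1,a_j})(x+s_j)\,(g*\Phi_{2,b_j})(x+t_j).
\end{equation}
The second, denoted by $\Pi_m$, is obtained by replacing $\Phi_2$ with $\Phi_1$ and taking $n_1=n_2=2^m$, where $m\ge1$ is an integer. The sums are finite on the dense class of $f$ with $\wh f\in C_c^\infty(\mathbb R\setminus\{0\})$, and we work with such $f$.

Throughout, $1<p_1,p_2<\infty$ and $1/r=1/p_1+1/p_2$. Operator norms are taken from $L^{p_1}\times L^{p_2}$ to $L^r$. We write $x_+=\max\{x,0\}$ and
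\begin{gather*}
u=1/p_1,\qquad v=1/p_2,\qquad w=1-u-v,\\
\alpha=|u-\tfrac12|,\qquad \beta=\max\{\tfrac12,v\},\qquad
\gamma=\max\{1,u+v\}-\min\{\tfrac12,u\}.
\end{gather*}
Then $\alpha<\beta\le\gamma\le\alpha+\beta$. In both theorems, $C$ depends only on $p_1,p_2,\Phi_1,\Phi_2$, while $c>0$ may depend on $L_1,L_2$ as well.

\begin{theorem}\label{T1}
Let $A=\lceil\log_2(2+|n_1|)\rceil$, $B=\lceil\log_2(2+|n_2|)\rceil$ and
$$
\N=A^\alpha+(1+A/B)^{(u-1/2)_+}B^\beta+\min\{A,B\}^\gamma .
$$
For all $L_1,L_2,n_1,n_2$,
$$
c\,\N\le\sup_{M_1,M_2}\|\Pi\|\le C\,\N .
$$
\end{theorem}

\begin{theorem}\label{T2}
{\rm(a)} Let $\nu=(u-\frac12)_++(v-\frac12)_++(w-\frac12)_+$. For all $L_1,L_2,m$,
$$
c\,m^\nu\le\sup_{M_1,M_2}\|\Pi_m\|\le C\,m^\nu .
$$
{\rm(b)} Let $\nu_0=(\max\{u,v-u,w-u\}-\frac12)_+$. If $L_1=L_2$ and $\e>0$, then
$$
c\,m^{\nu_0}\le\sup_{M_2\ge M_1+m}\|\Pi_m\|\le C_\e\, m^{\nu_0+\e}.
$$
\end{theorem}

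Theorem \ref{T1} is the sharp form of \cite[Theorem 2.1]{Li}, and its upper bound is uniform in $L_1,L_2$. Up to constants,
$$
\N\sim\begin{cases}
B^\beta+A^\gamma, & A\le B,\\
A^\alpha+B^\gamma, & A\ge B,\ p_1\ge2,\\
A^\alpha B^{\beta-\alpha}+B^\gamma, & A\ge B,\ p_1\le2.
\end{cases}
$$
Thus $\|\Pi\|\le CA^\alpha B^\beta$, and neither exponent can be lowered. This product is not the true order, however. For $(p_1,p_2)=(4/3,4)$ and $A=B$ it equals $A^{3/4}$, whereas $\N\sim A^{1/2}$. Uniformity in the offsets also has a price. For $p_1=p_2=3$ and $A=B$ we have $\N\sim A^{2/3}$, whereas \cite{DPS} gives $A^{1/3}$ when $a_j=b_j=j$.

By Theorem \ref{T2}(a), $\Pi_m$ is bounded uniformly in all parameters if and only if $p_1,p_2\ge2$ and $r\le2$. The upper bound in (a) can also be deduced quickly from \cite{Pa}; the point is that it is attained. The hypothesis of \cite[Theorem 2.2]{Li} is that $b_j\ge a_j+m$ for all $j$, which means $L_1=L_2$ and $M_2\ge M_1+m$. So part (b) gives the exponent of growth under that hypothesis. There, and only there, our two bounds are not matched up to a constant.

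The upper bound in Theorem \ref{T1} is proved in Sections \ref{S3} and \ref{S4}, and the lower bound in Section \ref{S5}. Theorem \ref{T2} is proved in Section \ref{S6}.

\section{A Frequency Decomposition}\label{S3}

For the upper bound we use only that $(a_j)$ and $(b_j)$ are strictly increasing sequences of integers, and that
$$
s_j\in2^{-a_j}\Z,\quad t_j\in2^{-b_j}\Z,\quad |s_j|\le2^{A-a_j},\quad |t_j|\le2^{B-b_j}.
$$
For a sequence of functions $Y=(Y_j)$, its $L^p(\ell^q)$ quasi-norm is written $\|Y\|_{p,q}$ or $\|Y_j\|_{p,q}$. Note that $\|Y\|_{p,p}$ is unchanged if each $Y_j$ is translated separately. A function is \emph{$k$-measurable} if it is constant on the dyadic intervals of length $2^{-k}$. The one containing $x$ is $I_k(x)$. The uncentered Hardy--Littlewood maximal operator is $\M$.

Fix a Schwartz function $\varphi$ with $\Id_{[-1,1]}\le\wh\varphi\le\Id_{[-2,2]}$. Let $S_k$ be the multiplier with symbol $\wh\varphi(2^{-k}\xi)$, and let $\Delta_k=S_k-S_{k-1}$. We freely use the Littlewood--Paley theorem and the Fefferman--Stein inequality \cite{FS}: $\|\M Y_j\|_{p,q}\ls\|Y\|_{p,q}$ for $1<p<\infty$ and $1<q\le\infty$.

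We need two more standard facts. If finitely many Schwartz functions $Y_k$ have spectra in $\{2^{k-2}\le|\xi|\le2^{k+2}\}$, then
\begin{equation}\label{rev}
\Big\|\sum_kY_k\Big\|_p\ls\|Y\|_{p,2},\qquad 0<p<\infty.
\end{equation}
This comes from the square function characterization of $H^p$; see \cite{Tr} or \cite[Section 2.1]{GLZ}. Second, if $Y$ has spectrum in $[-2^{k+1},2^{k+1}]$, then $Y=S_{k+1}Y$, so
\begin{equation}\label{sup}
[Y]_k(x):=\sup_{I_k(x)}|Y|\ls\M Y(x).
\end{equation}

Divide $\Z$ into the \emph{blocks} $\J_\ka=\{j:\ka B\le j<(\ka+1)B\}$.

\begin{definition}
Let $F,G$ be sequences of nonnegative functions with finitely many nonzero terms, and put $G^*_\ka=\max_{j\in\J_\ka}G_j$. The pair $(F,G)$ is admissible if $F_j$ is $a_j$-measurable, $G_j$ is $b_j$-measurable, and
$$
\|F\|_{p_1,2}\ls1,\qquad \|G^*\|_{p_2,2}\ls1.
$$
\end{definition}

We write $\ti F_j=F_j(\cdot+s_j)$ and $\ti G_j=G_j(\cdot+t_j)$. In general a tilde means translation by $s_j$ for sequences derived from $f$ or $F$, and by $t_j$ for those derived from $g$ or $G$.

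\begin{lemma}\label{main}
Let $(F,G)$ be admissible. Then $\|\ti F\|_{p_1,2}\ls A^\alpha$ and
\begin{equation}\label{block}
\Big\|\Big(\sum_\ka\Big(\sum_{j\in\J_\ka}\ti F_j\ti G_j\Big)^2\Big)^{1/2}\Big\|_r\ls\N.
\end{equation}
If moreover $\|G\|_{p_2,2}\ls1$, and $G_j=0$ whenever $a_j>b_j$, then
\begin{equation}\label{full}
\Big\|\sum_j\ti F_j\ti G_j\Big\|_r\ls\N.
\end{equation}
\end{lemma}

The lemma is proved in Section \ref{S4}. We first show that it suffices.

\begin{proof}[Proof of the upper bound in Theorem \ref{T1}]
Adding $3$ to $B$ and to each $b_j$, and rescaling $\Phi_2$, we may assume that $\wh\Phi_2$ is supported in $[-1/8,1/8]$. Let $g$ be Schwartz and $\|f\|_{p_1}=\|g\|_{p_2}=1$. Put $f_j=f*\Phi_{1,a_j}$, $g_j=g*\Phi_{2,b_j}$ and $F_j=[f_j]_{a_j}$. Then $\|F\|_{p_1,2}\ls1$ by \eqref{sup}, so $\|\ti f_j\|_{p_1,2}\ls A^\alpha$. Each sequence $G$ below is set equal to zero at the indices where $f_j\equiv0$.

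With $c_j=b_j-B$ and $K_j=\{k:c_j<k\le b_j\}$,
\begin{equation}\label{three}
\ti g_j=S_{c_j}g+S_{c_j}(\ti g_j-g)+\sum_{k\in K_j}\Delta_k\ti g_j .
\end{equation}

\emph{The first term.} Here $g$ is not translated, and the argument is like those in \cite{Be,GLZ}. Write
$$
S_{c_j}g=S_{\min\{c_j,a_j-3\}}g+\sum_{a_j-2\le k\le c_j}\Delta_kg.
$$
The first summand contributes $O(A^\alpha)$ to $\|\Pi(f,g)\|_r$, by \eqref{rev} and $|S_kg|\ls\M g$. So do the terms with $|k-a_j|\le2$, by the Cauchy--Schwarz inequality. The rest is
$$
\sum_k\Delta_kg\sum_{j:\,a_j+3\le k\le c_j}\ti f_j ,
$$
and \eqref{rev} applies to the sum in $k$. The inner sum runs over an interval of integers. If $i$ and $j$ are restricted to one residue class modulo $3$, then $\sum_{j\le i}\ti f_j=S_{a_i+1}\sum_j\ti f_j$. By the maximal theorem and \eqref{rev}, the supremum over $k$ of the inner sums therefore has $L^{p_1}$ norm $O(A^\alpha)$. The contribution is again $O(A^\alpha)$.

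\emph{The second term.} Let $k=c_j-i$ with $i\ge0$. The function
$$
\big(e^{2\pi\sqrt{-1}\,t_j2^k\xi}\,\wh\Phi_2(2^{k-b_j}\xi)-1\big)\wh\varphi(\xi/2)
$$
has $C^2$ norm $O(2^{-i})$. Hence $|\Delta_k(\ti g_j-g)|\ls2^{-i}\M\Delta_kg$. Summing in $i$ gives $\|S_{c_j}(\ti g_j-g)\|_{p_2,2}\ls1$, so this term contributes $O(A^\alpha)$.

We split the third term of \eqref{three} according to the size of $k-a_j$.

\emph{The range $|k-a_j|\le2$.} Fix $i=k-a_j$. Let $G_j=[\Delta_{a_j+i}g_j]_{b_j}$ if $a_j+i\in K_j$, and $G_j=0$ otherwise. Then $G_j\ls\M\M\Delta_{a_j+i}g$, so $\|G\|_{p_2,2}\ls1$. By the support of $\wh\Phi_2$, $G_j=0$ if $a_j>b_j$. Thus \eqref{full} applies.

\emph{The range $k\le a_j-3$.} Let $R_j$ be the sum of $\Delta_kg_j$ over these $k\in K_j$, and let $G_j=[R_j]_{b_j}$. By \eqref{rev} the contribution is $O(\|\ti F_j\ti G_j\|_{r,2})$, which is controlled by \eqref{block} if $(F,G)$ is admissible. Put
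$$
g^\ka=(S_{b_{(\ka+1)B}}-S_{b_{(\ka-2)B}})g.
$$
For $j\in\J_\ka$ and $k\in K_j$ we have $\Delta_kg=\Delta_kg^\ka$. The sum defining $R_j$ telescopes, so $G_\ka^*\ls\M\M\M g^\ka$. Each sum $\sum\pm g^\ka$ has the form $\sum\e_k\Delta_kg$ with $|\e_k|\le3$. Mikhlin's theorem and Khintchine's inequality give $\|g^\ka\|_{p_2,2}\ls1$, and admissibility follows.

\emph{The range $k\ge a_j+3$.} Let $G_j=(\sum_{k\in K_j}[\Delta_kg_j]_{b_j}^2)^{1/2}$. For each $k$, the indices $j$ with $k\in K_j$ lie in at most two blocks. Hence $\sum_\ka(G^*_\ka)^2\ls\sum_k(\M\M\Delta_kg)^2$, and $(F,G)$ is admissible. For the same reason, and by Minkowski's inequality,
$$
\sum_k\Big(\sum_{j:\,k\in K_j}|\ti f_j\,\Delta_k\ti g_j|\Big)^2
\le2\sum_\ka\Big(\sum_{j\in\J_\ka}\ti F_j\ti G_j\Big)^2 .
$$
We apply \eqref{rev} to the sum in $k$ and conclude by \eqref{block}.
\end{proof}

\section{Martingale Analysis}\label{S4}

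A translation by $2^{N-k}$ is not seen by averages at scale $2^{N-k}$. We therefore split each sequence into a part that can be predicted $N$ scales in advance and a sparse part made of jumps. Lemmas \ref{concave}, \ref{davis} and \ref{ros} are versions of the Burkholder--Gundy concave inequality, the Davis decomposition and the Burkholder--Rosenthal inequality \cite{Bu,Da}. The weight argument in their proofs goes back to Garsia \cite{Ga}. The main new step, in Subsections \ref{ss3} and \ref{ss4}, is to split one function along the scales of the \emph{other} function's translations.

\subsection{Definitions}
All functions in this section are nonnegative. Let $\E_kY(x)$ and $\Av_kY(x)$ be the averages of $Y$ over $I_k(x)$ and over its concentric triple. Both operators are self-adjoint. Put
$$
\E_k^\rho Y=(\E_kY^\rho)^{1/\rho},\qquad \Av_k^\rho Y=(\Av_kY^\rho)^{1/\rho},\qquad \M_kY=\sup_{l\le k}\Av_lY .
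$$
These functions are $k$-measurable. Inclusions of intervals give
\begin{gather}
\E_k[Y(\cdot+s)]\le3(\Av_kY)(\cdot+s),\qquad
\E_k[Y(\cdot+s)]\le3\Av_kY\ \text{ if }|s|\le2^{-k},\label{av}\\
\M_kY(y)\le2\M_kY(x)\quad\text{if }|x-y|\le2^{-k}.\label{flat}
\end{gather}
For arbitrary integers $k_j$,
\begin{equation}\label{stein}
\|\Av^\rho_{k_j}Y_j\|_{p,q}\ls\|Y\|_{p,q}\quad\text{if }\rho<p<\infty,\ \rho\le q\le\infty,\ \text{ or if }\rho=p=q.
\end{equation}
For $q>\rho$ this follows from the Fefferman--Stein inequality. For $q=\rho$ it follows by duality from the maximal theorem.

Let $(k_j)$ be strictly increasing, let $N\ge1$, and let $X\not\equiv0$ lie in some $L^p$ with $1<p<\infty$. The \emph{jump sets of $X$ with lag $N$} are
$$
D_j=\{\lambda_j>2\lambda_{j-N}\},\qquad\text{where }\lambda_j=\M_{k_j}X>0.
$$
Since $\lambda_j$ increases with $j$, we have for every $x$ and $n$ that
\begin{equation}\label{few}
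\{j: x\in D_j,\ 2^n<\lambda_j(x)\le2^{n+1}\}\ \text{ has diameter less than }N.
\end{equation}
Summing a geometric series gives
\begin{equation}\label{jump}
\sum_j\Id_{D_j}\lambda_j^\si\le C_\si N(\M X)^\si,\qquad\si>0.
\end{equation}
By \eqref{flat}, $\lambda_{j-N}$ changes by at most a factor $2$ over distances up to $2^{-k_{j-N}}$, and $2^{-k_{j-N}}\ge2^{N-k_j}$.

\subsection{Principal lemmas}
In these three lemmas $Y$ has finitely many nonzero terms.

\begin{lemma}\label{concave}
If $0<p\le\rho<\infty$, then $\|Y\|_{p,\rho}\ls\|\E^\rho_{k_j}Y_j\|_{p,\rho}$ for arbitrary integers $k_j$.
\end{lemma}
\begin{proof}
We may take $\rho=1$, and reorder so that $k_j$ is nondecreasing. Let $V_j=\sum_{i\le j}\E_{k_i}Y_i$ and $V=\sup_jV_j$. Since $V_j$ is $k_j$-measurable,
$$
\int V^{p-1}\sum_jY_j\le\int\sum_jV_j^{p-1}(V_j-V_{j-1})\le\frac1p\int V^p,
$$
with the convention $0\cdot\infty=0$. Now use H\"older's inequality in the form
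\begin{equation}\label{holder}
\int\Sigma^\theta\le\Big(\int V^\theta\Big)^{1-\theta}\Big(\int V^{\theta-1}\Sigma\Big)^\theta,\qquad0<\theta\le1,
\end{equation}
with $\Sigma=\sum Y_j$ and $\theta=p$.
\end{proof}

In the next two lemmas, $(k_j)$ is strictly increasing, $Y_j$ is $k_j$-measurable, and $N\ge1$.

\begin{lemma}\label{davis}
Let $1<p\le2$ and $Y^{[N]}=\sup_i(\sum_{i-N<j\le i}Y_j^p)^{1/p}$. There is a splitting $Y_j=Y_j'+Y_j''$ into nonnegative $k_j$-measurable functions such that
\begin{gather*}
\|Y''\|_{p,p}\ls\|Y^{[N]}\|_p\le N^{1/p-1/2}\|Y\|_{p,2},\\
\|Y_j'(\cdot+y_j)\|_{p,2}+\|\Av^2_{l_j}Y'_j\|_{p,2}\ls\|Y\|_{p,2}
\end{gather*}
whenever $|y_j|\le2^{N-k_j}$ and $l_j\ge k_{j-N}$.
\end{lemma}
\begin{proof}
Assume $\|Y\|_{p,2}=1$, and put $\eta=\|Y^{[N]}\|_p$. H\"older's inequality gives $\eta\le N^{1/p-1/2}$. Let $D_j$ be the jump sets of $X=\|Y\|_{\ell^2}+\eta^{-1}Y^{[N]}$ with lag $N$, and set $Y_j''=\Id_{D_j}Y_j$. A $k_i$-measurable minorant of $X$ is at most $3\lambda_i$. Thus
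$$
\sum_{j\le i}Y_j^2\le9\lambda_i^2,\qquad\sum_{i-N<j\le i}Y_j^p\le(3\eta\lambda_i)^p .
$$
At each point, group the indices by the dyadic size of $\lambda_j$. These two bounds and \eqref{few} give
$$
\sum_jY_j^2\lambda_j^{p-2}\ls(\M X)^p,\qquad\sum_j(Y''_j)^p\ls\eta^p(\M X)^p .
$$
As $\|\M X\|_p\ls1$, the estimate for $Y''$ follows.

Let $Z_j$ be $Y_j'(\cdot+y_j)$ or $\Av_{l_j}^2Y_j'$. By \eqref{flat}, and because $\lambda_j\le2\lambda_{j-N}$ off $D_j$,
$$
\int Z_j^2(\M X)^{p-2}\le\int Z_j^2\lambda_{j-N}^{p-2}\ls\int(Y_j')^2\lambda_{j-N}^{p-2}\ls\int Y_j^2\lambda_j^{p-2}.
$$
The sum over $j$ is $O(1)$. Apply \eqref{holder} with $\Sigma=\sum Z_j^2$, $V=(\M X)^2$ and $\theta=p/2$.
\end{proof}

\begin{lemma}\label{ros}
If $0<q<p<\infty$ and $|y_j|\le2^{N-k_j}$, then
$$
\|Y_j(\cdot+y_j)\|_{p,q}\ls\|Y\|_{p,q}+N^{1/q-1/p}\|Y\|_{p,p}.
$$
\end{lemma}
\begin{proof}
We may take $q=1$. Let $\|X\|_{p'}=1$, and form the jump sets of $X$ with lag $N$. By \eqref{av} and \eqref{flat},
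$$
\int Y_j(\cdot+y_j)X\le3\int Y_j\,\lambda_j(\cdot-y_j)\ls\int Y_j\,\M X+\int Y_j\,(\Id_{D_j}\lambda_j)(\cdot-y_j).
$$
Sum over $j$, and use H\"older's inequality and \eqref{jump} with $\si=p'$.
\end{proof}

From now on $(F,G)$ is admissible. Then $\|G\|_{p_2,q}\ls B^{1/q}$ for $q\ge2$, and, with $p=p_2$, $G^{[B]}\le B^v\sup_\ka G^*_\ka$. Lemma \ref{davis} with lags $A$ and $B$ gives $F=F'+F''$ and $G=G'+G''$ with
\begin{align}
\|\ti F'\|_{p_1,2}&\ls1,& \|F''\|_{p_1,p_1}&\ls A^{(u-1/2)_+},\label{Fs}\\
\|\ti G'\|_{p_2,2}&\ls\|G\|_{p_2,2}\ls B^{1/2},& \|G''\|_{p_2,p_2}&\ls B^v.\label{Gs}
\end{align}
Here we simply take $F'=0$ if $p_1\ge2$, and $G'=0$ if $p_2\ge2$. Together with Lemma \ref{ros}, these give
\begin{equation}\label{vec}
\|\ti F\|_{p_1,q}\ls A^{(u-1/2)_++(1/q-u)_+},\qquad\|\ti G\|_{p_2,q}\ls B^{\max\{v,1/q\}}
\end{equation}
for $2\le q\le\infty$. The bound for $F$ is a form of Park's inequality \cite{Pa}. For $q=2$ it is the first assertion of Lemma \ref{main}.

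\subsection{The estimate for $p_1\le2$}\label{ss3}

\begin{lemma}\label{small}
Let $p_1\le2$. If $r\ge1$ or $A\ge B$, then \eqref{full} holds for every admissible pair.
\end{lemma}
\begin{proof}
If $r\ge1$, then $v\le1-u\le\frac12=\beta$. By \eqref{Fs} and \eqref{vec}, the left side of \eqref{full} is at most
$$
\|\ti F'\|_{p_1,2}\|\ti G\|_{p_2,2}+\|F''\|_{p_1,p_1}\|\ti G\|_{p_2,p_1'}\ls B^\beta+A^\alpha B^{\beta-\alpha}\ls\N .
$$

Now let $r<1$ and $A\ge B$. By Lemma \ref{concave} with $k_j=b_j$ and $\rho=1$, together with \eqref{av} and \eqref{stein}, we may replace $F_j$ by $\Av_{b_j}F_j$ whenever $a_j>b_j$. So we assume that $F_j$ is also $b_j$-measurable.

Let $l_\ka=b_{(\ka-1)B}$. For $j\in\J_\ka$ we have $b_{j-2B}\le l_\ka\le b_j-B$, and so $|t_j|\le2^{-l_\ka}$. Apply Lemma \ref{davis} to $F$ with $k_j=b_j$ and $N=2B$, and call the two parts $F^1,F^2$. For $j\in\J_\ka$ with $a_j>l_\ka$, put $R_j=\Av^2_{l_\ka}F_j^1$. For the other $j\in\J_\ka$, redefine $F_j^1=F_j$ and $F_j^2=0$, and put $R_j=F_j$. Then $R_j$ is $a_j$-measurable, and
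$$
\|R\|_{p_1,2}\ls1,\qquad\E^2_{l_\ka}\ti F_j^1\ls\ti R_j,\qquad\|F^2\|_{p_1,p_1}\ls B^\alpha .
$$
The contribution of $F^2$ is at most $\|F^2\|_{p_1,p_1}\|\ti G\|_{p_2,p_1'}\ls B^{\alpha+v}=B^\gamma$.

Next, $G^*$ is a sum of at most two sequences $H$, each satisfying
$$
\|\Av^q_{l_\ka}H_\ka\|_{p_2,q}\ls1\quad\text{for some }q\in\{2,\min\{2,p_2\}\}.
$$
For $p_2\ge2$ this is \eqref{stein}. For $p_2<2$ it follows from Lemma \ref{davis}, applied to $G^*$ with $k_\ka=l_{\ka+2}$ and $N=2$. Fix such an $H$, and put $Z_j=\Av^q_{l_\ka}H_\ka$ for $j\in\J_\ka$. Then $\|Z\|_{p_2,\si}\ls B^{1/\si}$ for $\si\ge q$.

Let $1/\rho=1/2+1/q$, so that $r\le\rho\le1$. The inclusion $\ell^\rho\subset\ell^1$, Lemma \ref{concave} at the scales $l_\ka$, H\"older's inequality and \eqref{av} give
$$
\Big\|\sum_\ka\sum_{j\in\J_\ka}\ti F_j^1\,H_\ka(\cdot+t_j)\Big\|_r\ls\|\ti R_jZ_j\|_{r,\rho}.
$$
Split $R$ as in \eqref{Fs}, and let $1/\si=1/q-\alpha>0$. The right side is at most a constant times
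$$
\|\ti R'\|_{p_1,2}\|Z\|_{p_2,q}+\|R''\|_{p_1,p_1}\|Z\|_{p_2,\si}\ls B^{1/q}+A^\alpha B^{1/q-\alpha}.
$$
Since $1/q\le\beta$, this is $O(\N)$.
\end{proof}

\subsection{The estimate for $A\le B$}\label{ss4}

\begin{lemma}\label{PQ}
Let $1\le\rho<p_2$. There are sequences $P$ and $Q=Q'+Q''$, with $Q'=0$ if $p_2\ge2$, such that
\begin{itemize}
\item[(1)] $\E^\rho_{a_j}\ti G_j\le3(\ti P_j+\ti Q_j)$;
\item[(2)] $\ti P_j(y)\le2\ti P_j(x)$ if $|x-y|\le2^{A-a_j}$;
\item[(3)] $\|\ti P\|_{p_2,\max\{2,p_2\}}\ls B^v$, and $\|\ti P\|_{p_2,2}+\|\ti Q\|_{p_2,2}\ls B^\beta$ if $\rho<2$;
\item[(4)] $\|\ti Q'\|_{p_2,2}\ls A^{1/2}$ and $\|Q''\|_{p_2,p_2}\ls A^v$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\Gamma_{\ka,k}=(\M_k(G^*_\ka)^\rho)^{1/\rho}$ and $\Gamma_\ka=\sup_k\Gamma_{\ka,k}$. Then $\|\Gamma_\ka\|_{p_2,q}\ls1$ if $q\ge2$ and $q>\rho$. For $j\in\J_\ka$ put
$$
P_j=\Gamma_{\ka,\min\{a_j-A,b_j\}},\qquad Q_j=\Gamma_{\ka,\min\{a_j,b_j\}}-P_j .
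$$
Property (1) follows from \eqref{av} and the $b_j$-measurability of $\ti G_j$. Property (2) follows from \eqref{flat}.

Both $P_j$ and $Q_j$ are $b_j$-measurable and at most $\Gamma_\ka$. If $p_2\ge2$, this gives $\|P\|_{p_2,p_2}\ls B^v$. If $\rho<2$, and in particular if $p_2<2$, the pairs $(F,P)$ and $(F,Q)$ are admissible, so \eqref{vec} applies. This proves (3).

Each $Q_j$ is a sum of increments $\Gamma_{\ka,k}-\Gamma_{\ka,k-1}$ with $a_j-A<k\le a_j$, and a given $k$ occurs for at most $A$ indices $j$. Hence
$$
\sum_{j\in\J_\ka}Q_j^\si\le A\,\Gamma_\ka^\si,\qquad\si\ge1.
$$
This gives (4) directly if $p_2\ge2$. If $p_2<2$, it gives $\|Q\|_{p_2,2}\ls A^{1/2}$ and $Q^{[B]}\le(2A)^v\sup_\ka\Gamma_\ka$. We then apply Lemma \ref{davis} with $k_j=b_j$ and $N=B$.
\end{proof}

\begin{lemma}\label{AB}
If $A\le B$, then \eqref{full} holds for every admissible pair.
\end{lemma}
\begin{proof}
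We must obtain the bound $B^\beta+A^\gamma$. Since $\alpha+\frac12\le\gamma$ when $p_2<2$, we always have
\begin{equation}\label{Q1}
\Big\|\sum_j\ti F_j\ti Q'_j\Big\|_r\le\|\ti F\|_{p_1,2}\|\ti Q'\|_{p_2,2}\ls A^\gamma .
\end{equation}
In view of Lemma \ref{small}, there are two cases.

\emph{Case 1: $r\le1$.} Take $\rho=1$ in Lemma \ref{PQ}. By Lemma \ref{concave} with $k_j=a_j$, we may replace $\ti G_j$ by $\ti P_j+\ti Q_j$. The same lemma with $k_j=a_j-A$, together with (2), (3), \eqref{av} and \eqref{stein}, gives
$$
\Big\|\sum_j\ti F_j\ti P_j\Big\|_r\ls\Big\|\sum_j\ti P_j\,\Av_{a_j-A}F_j\Big\|_r\ls B^\beta .
$$
By \eqref{Fs} and $\ell^r\subset\ell^1$,
$$
\Big\|\sum_j\ti F_j\ti Q''_j\Big\|_r\ls\|\ti F'\|_{p_1,2}\|\ti Q\|_{p_2,2}+\|F''\|_{p_1,p_1}\|Q''\|_{p_2,p_2}\ls B^\beta+A^\gamma .
$$
With \eqref{Q1} this settles the case.

\emph{Case 2: $r>1$ and $p_1>2$.} Now $\gamma=1-u=v+w$. Let $p_3=1/w$ and $\|h\|_{p_3}=1$. We estimate $\sum_j\int\ti F_j\ti G_jh$. Choose $\rho>r$ so close to $r$ that
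\begin{equation}\label{rho}
\rho<\min\{p_1,p_2\},\qquad1/\rho\ge u+v-2uv,\qquad\rho<2\ \text{ if }r<2.
\end{equation}
Then $\theta=\max\{1-2u,\rho'w\}<1$. Put
$$
W=h^{p_3}+(B^{-\beta}\|\ti G\|_{\ell^2})^{p_2},
$$
so that $\int W\ls1$. Let $D_j$ be the jump sets of $X=W^\theta$ with $k_j=a_j$ and lag $A$. Set $\mu_j=\lambda_j^{1/\theta}$ and $\mu=(\M X)^{1/\theta}$. Then $\int\mu\ls1$, and Jensen's inequality gives $\E_{a_j}W^\eta\ls\mu_j^\eta$ for $0<\eta\le\theta$.

Off the jump sets we use $\|\ti G\|_{\ell^2}\,h\le B^\beta W^{1-u}$ and the Cauchy--Schwarz inequality:
$$
\sum_j\int_{D_j^c}\ti F_j\ti G_jh\ls B^\beta\Big(\sum_j\int_{D_j^c}\ti F_j^2\,W^{1-2u}\Big)^{1/2}.
$$
Since $\Id_{D_j^c}\ti F_j^2$ is $a_j$-measurable, the last sum is at most a constant times
$$
\sum_j\int\ti F_j^2\mu_{j-A}^{1-2u}\ls\int\sum_jF_j^2\,\mu^{1-2u}\ls1,
$$
by \eqref{flat} and H\"older's inequality.

On the jump sets, put $H_j=\Id_{D_j}\mu_j^w$. By \eqref{jump}, $\|H\|_{p_3,\si}\ls A^{1/\si}$ for $0<\si\le\infty$. Since $\E^{\rho'}_{a_j}h\ls\mu_j^w$, Lemma \ref{PQ} gives
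$$
\int_{D_j}\ti F_j\ti G_jh=\int_{D_j}\ti F_j\,\E_{a_j}(\ti G_jh)\ls\int\ti F_j(\ti P_j+\ti Q_j'+\ti Q_j'')H_j .
$$
The terms with $Q'$ sum to $O(A^\gamma)$ by \eqref{Q1}. Those with $Q''$ sum to at most
$$
\|F\|_{p_1,p_1}\|Q''\|_{p_2,p_2}\|H\|_{p_3,p_3}\ls A^{v+w}=A^\gamma .
$$
For $P$, let $\tau=\max\{2,\rho\}$, $q=\max\{2,p_2\}$ and $1/\si=1-1/\tau-1/q\ge0$. Then $\tau<p_1$, $\tau'<p_3$ and $\si\ge\tau'$. We average at scale $a_j-A$, and use (2), \eqref{av}, H\"older's inequality and \eqref{stein}:
\begin{align*}
\sum_j\int\ti F_j\ti P_jH_j&\ls\sum_j\int(\Av^\tau_{a_j-A}F_j)\,\ti P_j\,(\Av^{\tau'}_{a_j-A}H_j)\\
&\ls\|F\|_{p_1,\tau}\|\ti P\|_{p_2,q}\|H\|_{p_3,\si}\ls B^vA^{1/\si}.
\end{align*}
If $r<2$, then $1/\si=(\frac12-v)_+$, so this is at most $B^\beta$. If $r\ge2$, then $v<\frac12$, and \eqref{rho} gives $1/\si=1-1/\rho-v\le(1-2v)\gamma$. In that case
$$
B^vA^{1/\si}\le(B^{1/2})^{2v}(A^\gamma)^{1-2v}\le B^\beta+A^\gamma .
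$$
This completes the proof.
\end{proof}

\subsection{Proof of Lemma \ref{main}}
Since \eqref{full} implies \eqref{block}, Lemmas \ref{small} and \ref{AB} leave only the case $p_1>2$, $A\ge B$. Here $\gamma=v+w_+=\max\{v,1-u\}$, and we need the bound $A^\alpha+B^\gamma$.

For $1<q\le2$, H\"older's inequality on each block shows that the left side of \eqref{block} is at most
$$
B^{(1-u-1/q)_+}\|F\|_{p_1,p_1}\|\ti G\|_{p_2,q}.
$$
If $p_2\ge2$, take $q=2$ and use \eqref{vec}. If $p_2<2$, use \eqref{Gs}, with $q=2$ for $G'$ and $q=p_2$ for $G''$. Each resulting bound is $O(B^\gamma)$, which proves \eqref{block}.

Now assume the hypotheses of \eqref{full}. By \eqref{Gs}, $\|\ti G'\|_{p_2,2}\ls1$, so $G'$ contributes $O(A^\alpha)$. We keep only the indices with $a_j\le b_j$, and put $Y_j=F_j(\cdot+s_j-t_j)G_j''$. Then $Y_j$ is $b_j$-measurable, $\ti F_j\ti G_j''=Y_j(\cdot+t_j)$, and $\|Y\|_{r,r}\ls B^v$. This suffices if $r\le1$.

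Let $r>1$. Since $|s_j-t_j|\le2^{A+1-a_j}$, Lemma \ref{ros} gives $\|F_j(\cdot+s_j-t_j)\|_{p_1,2}\ls A^\alpha$. Hence $\|Y\|_{r,1}\ls A^\alpha$. A second application of Lemma \ref{ros} yields
$$
\Big\|\sum_jY_j(\cdot+t_j)\Big\|_r\ls A^\alpha+B^{w+v}=A^\alpha+B^\gamma .
$$
This proves Lemma \ref{main}.\qed

\section{The Lower Bound in Theorem \ref{T1}}\label{S5}

As in the examples of \cite{DPS,Pa}, we use the translations to pile pieces up or to spread them out. The additional ingredients are colorings that prescribe the effect of every translation separately, and a phase for $g$ that cancels all the frequencies of $f$ in a block.

Let $\mathcal S=\sup_{M_1,M_2}\|\Pi\|$. In this section, constants in $O(\cdot)$ depend only on $\Phi_1,\Phi_2$. Those in $\ls$ may also depend on $p_1,p_2,L_1,L_2$.

\subsection{Test functions}
Let $L\ge10$ be a large integer depending only on $\Phi_1,\Phi_2$. Put $q=2^L$, $q_\ell=q^{L_\ell}$ and $R=q_1q_2$. We take $M_1=0$ and use the terms of \eqref{Pi} with indices $Lj$, $1\le j\le N$. After relabeling,
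$$
2^{a_j}=q_1^j,\quad2^{b_j}=2^{M_2}q_2^j,\quad s_j=n_1q_1^{-j},\quad t_j=n_22^{-M_2}q_2^{-j}.
$$
Let $c_0=1/(8\log_2R)$. If $1\le N\le c_0A$, then $|n_1|\ge R^{4N}$. The same holds for $B$ and $n_2$.

Write $e(x)=e^{2\pi ix}$. Let $E$ be a finite union of disjoint intervals of length at least $\eta$, and let $\phi(x)=e(2^ax)\Id_E(x)$. Then $\|\Id_E(\cdot-y)-\Id_E\|_1\le2|y||E|/\eta$. So for any Schwartz function $\Theta$,
\begin{equation}\label{wave}
\big\|2^a\Theta(2^a\cdot)*\phi-\wh\Theta(1)\phi\big\|_1\le C_\Theta\,|E|/(2^a\eta).
\end{equation}
Given such sets $E_1,\dots,E_N$, let $\phi_j(x)=e(2^{a_j}x)\Id_{E_j}(x)$. The function \emph{built on the $E_j$} is
$$
f=\wh\Phi_1(1)^{-2}\sum_{j=1}^N(\Phi_{1,a_j}*\phi_j)(\cdot-s_j).
$$
By \eqref{rev} and the Fefferman--Stein inequality,
\begin{equation}\label{fn}
\|f\|_p\ls\|\Id_{E_j+s_j}\|_{p,2},\qquad1<p<\infty.
\end{equation}
Consider the first factors in \eqref{Pi} for this $f$. By \eqref{wave}, the factor with original index $Lj$ differs from $\phi_j$ by $O(|E_j|/(2^{a_j}\eta))$ in $L^1$. Those with indices $Lj\pm1$ vanish unless $L_1=1$. In that case their $L^1$ norms obey the same bound, because $\wh\Phi_1(2^{\pm1})=0$. All other factors vanish, and every factor is $O(1)$ pointwise.

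We pass from $L^1$ approximations to lower bounds by Chebyshev's inequality: for $0<p<\infty$,
\begin{equation}\label{cheb}
\big\||Y|-\Lambda\Id_U\big\|_1\le\tfrac14\Lambda|U|\quad\Longrightarrow\quad\|Y\|_p\gtrsim\Lambda|U|^{1/p}.
\end{equation}
All relative errors below are $O(1/q)$, and $L$ is chosen to make them at most $1/4$.

\begin{lemma}\label{lin}
$\mathcal S\gtrsim A^\alpha$. In particular, $\mathcal S\gtrsim1$.
\end{lemma}
\begin{proof}
Let $Tf$ be the sum of the first factors in \eqref{Pi}. For Schwartz $g$, we have $\Pi(f,g)\to g\,Tf$ pointwise as $M_2\to\infty$. By Fatou's lemma, $T$ has norm at most $\mathcal S$ on $L^{p_1}$. Being a Fourier multiplier, $T$ has the same norm on $L^p$, where $p=\min\{p_1,p_1'\}$. This norm is at least $|\wh\Phi_1(1)|$.

If $N=\lfloor c_0A\rfloor\ge1$, build $f$ on the disjoint intervals $E_j=[0,1]-s_j$. Then $\|f\|_p\ls N^{1/2}$ by \eqref{fn}, and $\|Tf\|_p\gtrsim N^{1/p}$ by \eqref{cheb}.
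\end{proof}

\subsection{Colorings}\label{ss52}
Let $N=JK$ and $k(j)=\lceil j/J\rceil$. Assume
\begin{equation}\label{room}
|n_1|\ge R^{4N},\qquad|n_2|\ge R^{4J}.
\end{equation}
Choose $M_0\in\Z$ so that $\delta=|n_2|2^{-M_0}\in[R^{2N},2R^{2N})$, and let $M_2\ge M_0$. Then $\delta\le|s_N|$, and $\delta$ is an integer multiple of $t_0$.

Let $Z$ be a finite abelian group, identified as a set with $\{0,\dots,|Z|-1\}$. Let $\Omega$ be the set of points
$$
x=zs_0+\sum_{j=1}^Nd_j^1s_j+y,\qquad z\in Z,\quad d_j^1\in\{0,\dots,q_1-1\},\quad0\le y<\delta .
$$
This representation is unique. For $1\le j\le N$, let $d_j^2\in\{0,\dots,q_2-1\}$ be the residue of $\lfloor y/t_j\rfloor$ modulo $q_2$. Under normalized Lebesgue measure on $\Omega$, the digits $z,d_j^1,d_j^2$ are independent and uniform. If $d_j^1\ne q_1-1$, adding $s_j$ keeps $x$ in $\Omega$, raises $d_j^1$ by one, and fixes the other digits. The same holds almost everywhere for $d_j^2$, $q_2$ and $t_j$.

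Given $\si_j,\tau_j,\zeta_j\in Z$, define $\chi_k:\Omega\to Z$ for $1\le k\le K$ by
$$
\chi_k=z+\sum_{j\le N}d_j^1\si_j+\sum_{j\le kJ}d_j^2\tau_j .
$$
Every level set of $\chi_k$ has measure $V=|\Omega|/|Z|$. Put
$$
U_j=\{\chi_{k(j)}=\zeta_j\},\qquad U_j^\ell=U_j\cap\{d_j^\ell\ne q_\ell-1\}.
$$
Then $|U_j\setminus U_j^\ell|\le V/q$, and
\begin{equation}\label{move}
U_j^1+s_j\subset\{\chi_{k(j)}=\zeta_j+\si_j\},\qquad U_j^2+t_j\subset\{\chi_{k(j)}=\zeta_j+\tau_j\}.
\end{equation}
A \emph{$k$-cell} is an interval of length $|t_{kJ}|$ on which $z$, all $d_j^1$ and $\lfloor y/t_{kJ}\rfloor$ are constant. With $k=k(j)$, the sets $U_j$, $U_j^\ell$ and $U_j^2+t_j$ are unions of $k$-cells, and
\begin{equation}\label{res}
2^{b_j}|t_{kJ}|\ge|n_2|q_2^{-J}\ge q .
\end{equation}

\subsection{The examples}
Let $\si,\tau\in\{0,1\}$ and $D\in\{1,J\}$. Take $Z=\Z_K\times\Z_D$ and
$$
\si_j=(k(j),\si j),\qquad\tau_j=(0,\tau j),\qquad\zeta_j=-(k(j),\tau j).
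$$
If $\tau=1$, we take $D=J$, $M_2=M_0$ and $\theta_k=1$. If $\tau=0$, we take $M_2$ very large and
$$
\theta_k(x)=e\Big(-x\sum_{i:\,k(i)=k}2^{a_i}d_i^2(x)\Big).
$$
In both cases $U_j^1$ is a union of intervals of length at least $R^N$. Build $f$ on $E_j=U_j^1$, and let
$$
g=\sum_{k=1}^K\theta_k\Id_{\{\chi_k=(-k,0)\}}.
$$
The first coordinate of $\chi_k$ does not depend on $k$. So these $K$ sets are disjoint, $|g|\le1$, and $\|g\|_{p_2}=(KV)^v$.

\begin{lemma}\label{out}
We have $\|\Pi(f,g)\|_r\gtrsim(NV)^{1/r}$ if $\tau=1$, and $\|\Pi(f,g)\|_r\gtrsim J(KV)^{1/r}$ if $\tau=0$.
\end{lemma}
\begin{proof}
Let $k=k(j)$, and let $I$ be a $k$-cell in $U_j^2+t_j$. By \eqref{move}, $g(x)=e(\xi x)$ on $I$ for some $|\xi|\le\Xi$. Here $\Xi$ is independent of $M_2$, and $\Xi=0$ if $\tau=1$. By \eqref{res} and the choice of $M_2$,
$$
\int_I|g*\Phi_{2,b_j}-g|=O\big(2^{-b_j}(1+\Xi|I|)\big)=O(|I|/q).
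$$
Combining this with the description of the first factors, we get
$$
\Big\|\Pi(f,g)-\sum_j\Id_{U_j^1\cap U_j^2}\,e(2^{a_j}\cdot)\,g(\cdot+t_j)\Big\|_1=O(NV/q).
$$
If $\tau=1$, the $U_j$ are pairwise disjoint, and $g(\cdot+t_j)=1$ on $U_j^2$. If $\tau=0$, then $U_j=\{\chi_k=(-k,0)\}$ for all $J$ indices with $k(j)=k$. In that case, for $x\in U_j^2$,
$$
e(2^{a_j}x)\,g(x+t_j)=\theta_k(x)\big(1+O(\Xi|t_j|)\big)=\theta_k(x)+O(1/q),
$$
because adding $t_j$ raises $d_j^2$ by one. In both cases $|\Pi(f,g)|$ is within $O(NV/q)$ of $\sum_j\Id_{U_j}$ in $L^1$. Apply \eqref{cheb}.
\end{proof}

We now bound $\mathcal S$ from below by the remaining terms of $\N$. Whenever the integer $J$ chosen below is zero, the claimed bound already follows from Lemma \ref{lin}.

\emph{The bound $\min\{A,B\}^\gamma$.} Take $K=1$ and $D=J=N=\lfloor c_0\min\{A,B\}\rfloor$. By \eqref{move}, the sets $E_j+s_j$ lie in one level set if $\si=\tau$, and in distinct level sets otherwise. So \eqref{fn} gives
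\begin{equation}\label{two}
\|f\|_{p_1}\ls N^{1/2}V^u\ \text{ if }\si=\tau,\qquad\|f\|_{p_1}\ls N^uV^u\ \text{ if }\si\ne\tau .
\end{equation}
Choosing first $\tau$ and then $\si$, we get $\mathcal S\gtrsim N^{\max\{1,1/r\}-\min\{1/2,u\}}=N^\gamma$.

\emph{The bound $B^\beta$.} Take $K=1$, $\si=0$ and $D=J=N=\lfloor c_0B\rfloor$. If $|n_1|>R^N$, then $A\gtrsim B$, and the previous bound suffices because $\gamma\ge\beta$.

If $|n_1|\le R^N$, construct $\Omega$ with $R^{4N}$ in place of $n_1$, but build $f$ with the true $s_j$. Lemma \ref{out} is unaffected, since its proof does not use the first inclusion in \eqref{move}. As $|s_j|\le R^N$, we have $\Id_{E_j+s_j}\le2\M\Id_{U_j}$. So \eqref{two} still holds, by the Fefferman--Stein inequality. The choices $\tau=0$ and $\tau=1$ give $\mathcal S\gtrsim N^{1/2}$ and $\mathcal S\gtrsim N^v$.

\emph{The bound $(A/B)^\alpha B^\beta$, for $p_1\le2$ and $A\ge B$.} Take $J=\lfloor c_0B\rfloor$, $K=\lfloor A/B\rfloor$ and $\si=0$. Then \eqref{room} holds. All the sets $E_j+s_j$ lie in the set where the first coordinate of $\chi_k$ vanishes, which has measure $DV$. By \eqref{fn} and H\"older's inequality,
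$$
\|f\|_{p_1}\ls(NV)^{1/2}(DV)^{u-1/2}.
$$
For $\tau=0$ and $D=1$, Lemma \ref{out} gives $\mathcal S\gtrsim K^\alpha J^{1/2}$. For $\tau=1$ and $D=J$, it gives $\mathcal S\gtrsim K^\alpha J^v$.

These three bounds and Lemma \ref{lin} show that $\mathcal S\gtrsim\N$. Theorem \ref{T1} is proved.\qed

\section{Proof of Theorem \ref{T2}}\label{S6}

\subsection{Upper bounds}
Let $g$ be Schwartz and $\|f\|_{p_1}=\|g\|_{p_2}=1$. For the finitely many relevant $j$, put $F_j=[f*\Phi_{1,a_j}]_{a_j}$ and $G_j=[g*\Phi_{1,b_j}]_{b_j}$. Then $\|F\|_{p_1,2}\ls1$ and $\|G\|_{p_2,2}\ls1$. The $j$th term of $\Pi_m$ has spectrum in $[2^{k_j-1},2^{k_j+2}]$, where $k_j=\max\{a_j,b_j\}$ is strictly increasing. By \eqref{rev},
$$
\|\Pi_m(f,g)\|_r\ls\|\ti F_j\ti G_j\|_{r,2}.
$$
The first estimate in \eqref{vec} holds with $A=m$. By symmetry it also holds for $G$, with $p_2,v$ in place of $p_1,u$. If $r\le2$, then $\min\{u,\frac12\}+\min\{v,\frac12\}\ge\frac12$, and so
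$$
\|\ti F_j\ti G_j\|_{r,2}\le\|\ti F\|_{p_1,\max\{2,p_1\}}\|\ti G\|_{p_2,\max\{2,p_2\}}\ls m^\nu .
$$
If $r>2$, take $1/q=\frac12-u$. The bound is then $\|F\|_{p_1,p_1}\|\ti G\|_{p_2,q}\ls m^{w-1/2}=m^\nu$. This proves the upper bound in (a).

In (b) we have in addition $|t_j|\le2^{-a_j}$. If $p_2>2$ and $r\le2$, then $\nu_0=\nu$, and there is nothing to prove.

If $p_2\le2$, take $\max\{1,r\}<\rho<p_2$ and $1/q=1/\rho-\frac12$. Lemma \ref{concave}, \eqref{av} and \eqref{stein} give
$$
\|\ti F_j\ti G_j\|_{r,2}\ls\|\ti F_j\,\Av^\rho_{a_j}G_j\|_{r,\rho}\ls\|\ti F\|_{p_1,q}\|G\|_{p_2,2}.
$$
By \eqref{vec}, this is at most $C_\e m^{\nu_0+\e}$ when $\rho$ is close to $p_2$.

If $r>2$, take $r<\rho<p_2$, $\tau=(\rho/2)'$ and $1/q=\frac12-1/\rho$. For $h\ge0$, averaging at scale $a_j$ gives
$$
\int\ti F_j^2\ti G_j^2h\ls\int\ti F_j^2(\Av^\rho_{a_j}G_j)^2(\M h^\tau)^{1/\tau}.
$$
Since $\tau<(r/2)'$, duality and \eqref{stein} yield $\|\ti F_j\ti G_j\|_{r,2}\ls\|\ti F\|_{p_1,q}\|G\|_{p_2,\rho}$. This is at most $C_\e m^{\nu_0+\e}$ when $\rho$ is close to $r$.

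\subsection{Lower bounds}
We now build $g$ in the same way as $f$, with $b_j,t_j$ in place of $a_j,s_j$. Building both on one long interval, with $N=1$, shows that $\|\Pi_m\|\gtrsim1$. So assume $N=\lfloor c_0m\rfloor\ge1$, and use Subsection \ref{ss52} with $K=1$ and $J=N$. Build $g$ on the sets $U_j^2$, and build $f$ on sets $E_j\supset U_j^1$ specified below. Each $E_j$ has measure at most $NV$ and is a union of intervals of length at least $R^N$.

Let $Y_j$ be the sum of the terms of $\Pi_m(f,g)$ with original indices $Lj$ and $Lj\pm1$. By \eqref{wave} and \eqref{res}, $\||Y_j|-\Id_{U_j}\|_1=O(V/q)$. If the $U_j$ are disjoint, \eqref{cheb} gives
$$
\|\Pi_m(f,g)\|_r\gtrsim(NV)^{1/r}.
$$
The spectrum of $Y_j$ lies in $[2^{k_j-2},2^{k_j+3}]$, where $k_j=\max\{a_j,b_j\}$ and $k_{j+1}\ge k_j+10$. So if the $U_j$ coincide and $r>2$, the Littlewood--Paley theorem and \eqref{cheb} give
$$
\|\Pi_m(f,g)\|_r\gtrsim\|Y\|_{r,2}\ge N^{-1/2}\Big\|\sum_j|Y_j|\Big\|_r\gtrsim N^{1/2}V^{1/r}.
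$$
The norms of $f$ and $g$ are read off from \eqref{fn} and \eqref{move}.

For (a), take $M_2=M_0$, $Z=\Z_N$ and $E_j=U_j^1$. If $r>2$, let $\zeta_j=0$ and $\si_j=\tau_j=j$. This gives $\|\Pi_m\|\gtrsim N^{1/2-u-v}=N^\nu$. If $r\le2$, let $\zeta_j=-j$. Take $\si_j=j$ if $p_1<2$ and $\si_j=0$ otherwise, and choose $\tau_j$ likewise according to $p_2$. Then
$$
\|\Pi_m\|\gtrsim N^{u+v-\min\{u,1/2\}-\min\{v,1/2\}}=N^\nu .
$$

For (b), take $M_2=m$, $Z=\Z_N\times\Z_D$, $\si_j=(j,0)$ and $\tau_j=(0,j)$. Let $E_j$ be the set where $d_j^1\ne q_1-1$ and the first coordinates of $\chi_1$ and $\zeta_j$ agree. It is a union of intervals of length $\delta$, and $|E_j|\le DV$. We make three choices of $D$ and $\zeta_j$, the last only for $r>2$. The table lists upper bounds for the inputs and lower bounds for the output, up to constants.
$$
\begin{array}{cc|ccc|c}
D&\zeta_j&\|f\|_{p_1}&\|g\|_{p_2}&\|\Pi_m(f,g)\|_r&\text{ratio}\\ \hline
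1&(-j,0)&N^{1/2}V^u&(NV)^v&(NV)^{1/r}&N^{u-1/2}\\
N&(0,-j)&(N^2V)^u&N^{1/2}V^v&(NV)^{1/r}&N^{v-u-1/2}\\
N&(0,0)&(N^2V)^u&(NV)^v&N^{1/2}V^{1/r}&N^{w-u-1/2}
\end{array}
$$
Since $w-u-\frac12<0$ when $r\le2$, we conclude that $\|\Pi_m\|\gtrsim m^{\nu_0}$.\qed

\end{document}
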